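# Equilibrium phase diagram of superfluid ³He in an anisotropic aerogel at arbitrary magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landau potential of superfluid ³He with a global orbital anisotropy and a quadratic Zeeman term is minimized over all complex 3×3 order parameters, without a trial form. The anisotropy tensor and the field are arbitrary. The admitted coefficients $\beta$ include, apart from one degenerate surface, all those within 20% of the weak coupling values. Only the polar, planar, distorted BW, distorted ABM and axi-planar phases can occur in equilibrium. The first order boundary of the BW phase is obtained in closed form. A necessary and sufficient condition for the axi-planar phase to be an equilibrium phase in a stretched aerogel is found. In zero field it fails near weak coupling, but it is met above an explicit critical field.

## 1. Introduction

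The order parameter of superfluid ³He is a complex matrix $A_{\mu j}$ with a spin index $\mu$ and an orbital index $j$ [1]. A magnetic field singles out a direction in spin space, and a deformed aerogel does the same in orbital space. For a stretched aerogel Aoyama and Ikeda [2] predicted a polar phase, followed on cooling by distorted Anderson–Brinkman–Morel (ABM) and Balian–Werthamer (BW) phases. Experiments with nematic aerogels support this picture [3,4].

We use the potential of Fomin [5], including the quadratic Zeeman term. With the third spin axis along the field, $\bar\Phi=(\Phi_s-\Phi_n)/N_{eff}$ is

$$
\begin{aligned}
\bar\Phi={}&M_{jl}A_{\mu j}A^*_{\mu l}+hA_{3j}A^*_{3j}+\tfrac12\big[\beta_1|{\rm tr}AA^T|^2+\beta_2({\rm tr}AA^\dagger)^2\\
&+\beta_3{\rm tr}(AA^T)(AA^T)^*+\beta_4{\rm tr}(AA^\dagger)^2+\beta_5{\rm tr}(AA^\dagger)(AA^\dagger)^*\big].
\end{aligned}\tag{1}
$$

Here $h\ge0$ is proportional to the square of the field, and $M_{jl}=\tau\delta_{jl}+\kappa_{jl}$ with $\tau=(T-T_c)/T_c$. The anisotropy $\kappa_{jl}$ is any real symmetric tensor. We write the eigenvalues $\alpha_1\le\alpha_2\le\alpha_3$ of $M$ as

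$$
\alpha_1=-t-f,\qquad \alpha_2=-t+f,\qquad \alpha_3=-t+g,\qquad 0\le f\le g. \tag{2}
$$

Cooling increases $t$ at fixed $f$ and $g$. The stretched aerogel of Ref. [5] has eigenvalues $\tau+2\kappa,\ \tau-\kappa,\ \tau-\kappa$ with $\kappa<0$, so that $t=-\tau-\kappa/2$ and $f=g=-3\kappa/2$. A uniaxially compressed aerogel has $f=0$.

With the usual notation $\beta_{12}=\beta_1+\beta_2$ etc., and with $\varepsilon=\beta_{45}$, $\nu=2\beta_1+\beta_3$ as in Ref. [5], put

$$
b=-\beta_1,\qquad c=\beta_{345}=2b+\nu+\varepsilon,\qquad \delta=\nu-\varepsilon,\qquad \gamma=\beta_3-\beta_{45}=2b+\delta, \tag{3}
$$

$$
\Lambda=\beta_{12345}-\frac{\beta_2^2}{\beta_{245}}=c-b+\frac{\beta_2\varepsilon}{\beta_{245}}. \tag{4}
$$

Note that $c+\delta=2\beta_{13}$. The coefficients are restricted by three conditions.

- **(i)** $\beta_1<0$, $\beta_5<0$, $\beta_{12}>0$, $\beta_{245}>0$, $\beta_{345}>0$ and $\nu\ne\varepsilon$.
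- **(ii)** If $\nu>\varepsilon\ge0$, then $\delta\Lambda<2b^2$.
- **(iii)** If $h>0$, then $|\beta_3-\beta_4|<|\beta_5|$.

Except on the surface $\nu=\varepsilon$, all three hold when each $\beta_i$ differs by less than 20% from the weak coupling set $\beta_0(-\frac12,1,1,1,-1)$. For (i) and (iii) this is immediate. For (ii), use $\Lambda\le\beta_{13}+2\varepsilon$ and $\delta=\beta_{13}-b-\varepsilon$ to get $\delta\Lambda\le(3\beta_{13}-2b)^2/8$. This is below $2b^2$ because $0<\beta_{13}<2b$. Much larger deviations are also allowed, particularly for $\beta_{45}<0$.

Fomin [5], continuing work with Surovtsev [6], followed the continuous instabilities of the polar and ABM states in zero field. He found that for $\nu>\varepsilon>0$ the ABM branch turns into an axi-planar one. That analysis does not decide whether these branches are lowest in energy, or whether other states intervene. Other treatments of anisotropic aerogel [2,7–10] work with selected forms of the order parameter. For the isotropic liquid see Refs. [11–13]. Sun, Attar and Boettcher [14] minimized the potential exactly for a 3×2 order parameter with a single quadratic coefficient, by bounding the invariants. The present paper also uses bounds on invariants, but for the full matrix with both anisotropy and field.

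## 2. Lower bound for the potential

Write $A^\dagger A=R+iL$, with $R$ real symmetric and $L$ real antisymmetric. Let $r_1\ge r_2\ge r_3\ge0$ be the eigenvalues of $R$, and let $\boldsymbol\ell=(L_{23},L_{31},L_{12})$. Define also

$$
S=r_1+r_2+r_3,\quad \sigma=r_1+r_2,\quad \varphi=|{\rm tr}AA^T|,\quad Q={\rm Im}\,AA^\dagger,\quad n=A_{3j}A^*_{3j}.
$$

In the Frobenius norm, the last three invariants in (1) are $\|R\|^2-2|\boldsymbol\ell|^2$, $\|R\|^2+2|\boldsymbol\ell|^2$ and $\|R\|^2+2|\boldsymbol\ell|^2-2\|Q\|^2$. Therefore

$$
\bar\Phi={\rm tr}MR+hn+\frac{\beta_2}{2}S^2+\frac c2\|R\|^2-\frac b2\varphi^2-\gamma|\boldsymbol\ell|^2-\beta_5\|Q\|^2. \tag{5}
$$

The trace inequality gives ${\rm tr}MR\ge\sum\alpha_jr_j$. Equality requires a common eigenbasis in which $\alpha_j$ is paired with $r_j$. This fact, Cauchy interlacing and Weyl's inequalities are used in their standard forms [15]. We abbreviate

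$$
E_0(r)=\sum_j\alpha_jr_j+\frac{\beta_{12}}2S^2+\frac c2\sum_jr_j^2 .
$$

**A bound for any order parameter.** Take the third orbital axis along $\boldsymbol\ell$. Let $B$ consist of the first two columns of $A$, and put $\sigma'=\|B\|^2$. Since $B^\dagger B$ is positive semidefinite, interlacing gives

$$
|\boldsymbol\ell|^2\le\det{\rm Re}\,B^\dagger B\le r_1r_2,\qquad \sigma'\le\sigma .
$$

Choose the overall phase so that ${\rm tr}B^TB$ is real, and write $B=X+iY$. Then ${\rm tr}B^TB=\|X\|^2-\|Y\|^2$, and $|\boldsymbol\ell|\le\|X\|\|Y\|$ by the Cauchy–Schwarz inequality. Hence $|{\rm tr}B^TB|^2\le\sigma'^2-4|\boldsymbol\ell|^2$, and

$$
\varphi\le\sqrt{\sigma'^2-4|\boldsymbol\ell|^2}+S-\sigma' .
$$

The right side does not decrease with $\sigma'$, so $\sigma'$ may be replaced by $\sigma$. Thus there is a number $v$ such that

$$
0\le v\le r_2,\qquad |\boldsymbol\ell|^2=v(\sigma-v),\qquad \varphi\le S-2v. \tag{6}
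$$

Substitution in (5) gives

$$
\bar\Phi\ge E_0(r)+hn+2br_3v-\delta v(\sigma-v)-\beta_5\|Q\|^2. \tag{7}
$$

This bound suffices when $h=0$ or $n\ge r_3$. The remaining case needs two more steps.

**A bound for two rows.** Let $A_\perp$ consist of the first two rows of $A$. Define $R_\perp,\boldsymbol\ell_\perp,S_\perp,\varphi_\perp$ from it as above, and let $\rho_1\ge\rho_2\ge\rho_3$ be the eigenvalues of $R_\perp$. Put $P=\rho_1\rho_2+\rho_1\rho_3+\rho_2\rho_3$.

Let $\psi$ be the vector product of the two rows. Then $|\psi_3|^2$ is the upper 2×2 minor of $A_\perp^\dagger A_\perp$. This holds in every orbital frame, so

$$
{\rm Re}\,\psi\psi^\dagger={\rm adj}\,R_\perp-\boldsymbol\ell_\perp\boldsymbol\ell_\perp^T ,
$$

where adj denotes the adjugate. The left side has eigenvalues $u_1\ge u_2\ge0$ and $0$. Choosing the phase of $\psi$ so that its real and imaginary parts are orthogonal shows that $|\psi\cdot\psi|=u_1-u_2$. The trace of this identity and interlacing give

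$$
|\boldsymbol\ell_\perp|^2=P-u_1-u_2,\qquad \rho_1\rho_3\le u_1\le\rho_1\rho_2,\qquad u_2\ge\rho_2\rho_3 .
$$

The 2×2 matrix $Z=A_\perp A_\perp^T$ has $\det Z=\psi\cdot\psi$ and $\|Z\|^2=S_\perp^2-2P-2|\boldsymbol\ell_\perp|^2$. Its trace is bounded by the sum of its singular values, so

$$
\varphi_\perp^2\le\|Z\|^2+2|\det Z|=S_\perp^2-4(P-u_1).
$$

The limits on $u_1$ allow us to write $P-u_1=v(S_\perp-v)$ with $\rho_3\le v\le\rho_2$. Consequently

$$
\rho_3\le v\le\rho_2,\qquad \varphi_\perp\le S_\perp-2v,\qquad |\boldsymbol\ell_\perp|^2\le v(S_\perp-v)-\rho_2\rho_3. \tag{8}
$$

**The third row.** Let $h>0$. A spin rotation changes only the term $hn$. We may therefore assume that the field axis is an eigenvector of ${\rm Re}\,AA^\dagger$ with the lowest eigenvalue. Every minimizer has this property. Suppose that $y=r_3-n>0$.

The third row $w$ contributes $R_w$ to $R$ and $\boldsymbol\ell_w$ to $\boldsymbol\ell$. The matrix $R_w$ has eigenvalues $n_1\ge n_2\ge0$ and $0$, with $n_1+n_2=n$ and $n_1n_2=|\boldsymbol\ell_w|^2$. Put $J={\rm tr}R_\perp R_w$. The elements $(AA^\dagger)_{13}$ and $(AA^\dagger)_{23}$ are purely imaginary, so

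$$
\tfrac12\|Q\|^2\ge\sum_{\mu=1,2}|(AA^\dagger)_{\mu3}|^2=J+2\boldsymbol\ell_\perp\cdot\boldsymbol\ell_w\ge0 .
$$

Condition (iii) says that $0<\gamma<-2\beta_5$. It follows that

$$
-\gamma|\boldsymbol\ell|^2-\beta_5\|Q\|^2\ge\gamma\big(J-|\boldsymbol\ell_\perp|^2-n_1n_2\big). \tag{9}
$$

Weyl's inequalities for $R=R_\perp+R_w$ give $\rho_3\ge y$, $\rho_2\le r_2\le\rho_2+n_1$ and $\rho_2\ge r_3-n_2>n_1$. The trace inequality gives $J\ge\rho_3n_1+\rho_2n_2$. Hence

$$
J+\rho_2\rho_3-n_1n_2\ge\rho_3(\rho_2+n_1)+n_2(\rho_2-n_1)\ge yr_2. \tag{10}
$$

Insert (8)–(10) in (5), using $S_\perp=\sigma+y$ and $\varphi\le\varphi_\perp+n\le S-2v$. The result is

$$
\begin{gathered}
\bar\Phi\ge F(r,v,y)=E_0(r)+h(r_3-y)+2br_3v-\delta v(\sigma-v)+\gamma y(r_2-v),\\
0\le y\le r_3,\qquad y\le v\le r_2 .
\end{gathered}\tag{11}
$$

When $h=0$ or $n\ge r_3$, Eq. (7) gives the same inequality with $y=0$. Thus (11) covers all cases.

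## 3. Possible phases

Let $\mathbf e_j$ be orthonormal principal axes of $M$, belonging to $\alpha_j$. Let $\mathbf d_j$ be a real orthonormal spin triad, with $\mathbf d_3$ along the field if $h>0$. For arbitrary $r_j\ge0$ consider the following states, whose energies follow from (5):

$$
A^B=\sum_j\sqrt{r_j}\,\mathbf d_j\mathbf e_j,\qquad E_B=E_0+hr_3, \tag{12}
$$

$$
A^{(k)}=\mathbf d_1\big(\sqrt{r_1}\,\mathbf e_1+i\sqrt{r_k}\,\mathbf e_k\big)+\sqrt{r_l}\,\mathbf d_2\mathbf e_l,\qquad E_k=E_0-\delta r_1r_k+2br_2r_3. \tag{13}
$$

Here $(k,l)$ is $(2,3)$ or $(3,2)$. With one, two or three nonzero amplitudes, (12) is the polar, planar or BW state. For $r_1r_k>0$, (13) is the ABM state if $r_l=0$ and the axi-planar state otherwise. From now on these names include the distorted forms.

**Main result.** *Assume (i)–(iii). Take $k=2$ if $\nu>\varepsilon$ and $k=3$ if $\nu<\varepsilon$. For every $M$ and every $h\ge0$,*

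$$
\min_A\bar\Phi=E_*\equiv\min\Big\{\min_{r_j\ge0}E_B,\ \min_{r_j\ge0}E_k\Big\}. \tag{14}
$$

*Up to an overall phase, every absolute minimizer has the form (12) or (13). If $\nu<\varepsilon$ and $h=0$, only (12) occurs.*

Since (12) and (13) are actual order parameters, (14) follows once $F\ge E_*$ is shown.

**The case $\nu>\varepsilon$.** First let $y=0$. In the variables $D=r_1-r_2$ and $s=\sigma-2v$,

$$
F=-t\sigma-fD+(g+h-t)r_3+\frac{\beta_{245}}2\sigma^2+\frac c4D^2+\frac\delta4s^2+(\beta_2\sigma-bs)r_3+\frac{\beta_{12345}}2r_3^2. \tag{15}
$$

We minimize (15) on the cone $0\le D\le s\le\sigma$, $r_3\ge0$, which contains all admissible points. By (11) and $v(\sigma-v)\le\sigma^2/4$, the quadratic part is at least $(\beta_{245}\sigma^2+cr_3^2)/2$. So the minimum exists.

Suppose that $D<s<\sigma$ at a minimum. Stationarity in $s$ gives $\delta s=2br_3$, so $r_3>0$. The variables $\sigma,s,r_3$ can then be varied freely, and their Hessian must be positive semidefinite. Its determinant is $\beta_{245}(\delta\Lambda/2-b^2)$, so $\delta\Lambda\ge2b^2$.

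For $\varepsilon\ge0$ this contradicts (ii). For $\varepsilon<0$, Eq. (4) gives $\delta(c-b)>2b^2$. Subtracting the stationarity equations for $\sigma$ and $r_3$ then yields

$$
g+h=\varepsilon\sigma+\frac{s}{2b}\big[2b^2-\delta(c-b)\big]<0,
$$

which is also impossible.

Every minimum therefore lies on one of two faces. On $s=\sigma$ we have $F=E_B$, and on $s=D$ we have $F=E_2+hr_3$. So $F(r,v,0)\ge E_*$. Equality requires either $v=0$, or $v=r_2$ together with $hr_3=0$.

Now let $y>0$. The function $F$ is linear in $y$. At $y=r_3$ its derivative in $v$ is $-\delta(\sigma-2v+r_3)<0$, so $F(r,v,r_3)\ge F(r,r_2,r_3)=E_2$. Interpolating between $y=0$ and $y=r_3$ gives $F\ge E_*$. Equality requires $v=r_2$. Since $F(r,r_2,y)=E_2+h(r_3-y)$, it also requires $y=r_3$.

**The case $\nu<\varepsilon$.** For $v<r_2$,

$$
\partial F/\partial v=2b(r_3-y)+|\delta|(\sigma-2v+y)>0,
$$

so the smallest value is at $v=y$. The function $F(r,y,y)$ has second derivative $-4b$ in $y$. It equals $E_B$ at $y=0$ and $E_3$ at $y=r_3$. Hence $F\ge E_*$, with equality only at these ends. In zero field only $y=0$ is needed. This proves (14).

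**Form of the minimizers.** At a minimizer all the inequalities used are equalities. If $v=y=0$, then $\varphi=S$, so $A$ is real up to a phase. For $h>0$ we also have $n=r_3$. The singular value decomposition gives the form (12), with the $\mathbf e_j$ eigenvectors of $R$.

In the other cases $v=r_k>0$ and $hn=0$. Equality in (7), or in (8) and (9) with $w=0$, gives

$$
Q=0,\qquad \varphi=S-2r_k,\qquad |\boldsymbol\ell|^2=r_1r_k .
$$

The vector $\boldsymbol\ell$ is then an eigenvector of $R$ with eigenvalue $r_l$. For $k=2$ this follows from equality in $\det{\rm Re}\,B^\dagger B\le r_1r_2$.

For $k=3$, the matrix $C={\rm adj}R$ is positive definite, and $C-\boldsymbol\ell\boldsymbol\ell^T$ has eigenvalues $r_1r_2$, $r_2r_3$ and $0$. The trace of its square gives $\boldsymbol\ell^TC\boldsymbol\ell=|\boldsymbol\ell|^4$, and its determinant gives $\boldsymbol\ell^TC^{-1}\boldsymbol\ell=1$. This is equality in the Cauchy–Schwarz inequality, so $C\boldsymbol\ell=r_1r_3\boldsymbol\ell$.

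In the principal frame of $R$, the matrix $A^\dagger A$ is now block diagonal, and its $(1,k)$ block is singular. Columns $1$ and $k$ of $A$ are thus multiples of one unit spin vector $\chi$. The remaining column $a$ is orthogonal to $\chi$. The matrix

$$
AA^\dagger=(r_1+r_k)\chi\chi^\dagger+aa^\dagger
$$

is real, and $r_1+r_k>r_l=|a|^2$. So $\chi$ and $a$ are real up to phases.

This gives (13) with a possible factor $e^{i\theta}$ in the last term. The equality $\varphi=S-2r_k$ forces $e^{2i\theta}=1$, unless $r_1=r_k$ or $r_l=0$. In those cases the factor can be absorbed in the overall phase and the choice of axes.

It remains to identify the axes. Because ${\rm tr}MR=\sum\alpha_jr_j$, the $\mathbf e_j$ are principal axes of $M$, provided that $r_i=r_j>0$ implies $\alpha_i=\alpha_j$. For $E_B$ this implication is immediate from stationarity. For $E_2$ and $E_3$ it follows from the differences of the stationarity equations:

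$$
E_2:\quad\alpha_2-\alpha_1=2\beta_{13}(r_1-r_2)-2br_3,\qquad \alpha_3-\alpha_2=(\nu+\varepsilon)(r_2-r_3)-\delta r_1, \tag{16}
$$

$$
E_3:\quad\alpha_2-\alpha_1=c(r_1-r_2)-\gamma r_3,\qquad \alpha_3-\alpha_2=(\nu+\varepsilon)(r_2-r_3)+\delta r_1. \tag{17}
$$

The second equation in (16) applies when $r_3>0$. This completes the proof.

**Necessity of condition (ii).** Let $\nu>\varepsilon>0$, $\delta\Lambda>2b^2$ and $h=0$. Then (15) is strictly convex. Take $D=f=0$, a small $s>0$ and $r_3=\delta s/2b$. Choose $t$ and $g$ to make this point stationary, which gives $g>0$. The point is then the unique minimum of (15), and it lies on neither face.

Consider the matrix with rows $(p,iq,0)$, $(-iq,p,0)$, $(0,0,\sqrt{r_3})$, where $p^2+q^2=\sigma/2$ and $p^2-q^2=s/2$. Its energy is $F-\beta_5\|Q\|^2$. For small $|\beta_5|$ at fixed $\beta_{45}$ it lies below both families. So the threshold in (ii) cannot be raised without a further condition on $\beta_5$.

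## 4. Sequence of transitions

Put $\beta_L=\beta_{12}+c/2$, $\beta_B=\beta_{12}+c/3$ and $x_+=\max(x,0)$.

The function $E_B$ is strictly convex. Its minimizer is normal for $t\le-f$. It is then polar, with $r_1=(t+f)/\beta_{12345}$, up to $t_L=2\beta_Lf/c$. It is planar from $t_L$ to $t_B=2\beta_L(g+h)/c$, and BW beyond. For $t\ge t_L$,

$$
\begin{gathered}
r_3=\frac{(t-t_B)_+}{3\beta_B},\qquad \sigma=\frac{t-\beta_{12}r_3}{\beta_L},\qquad D=\frac{2f}c,\\
E_B^{\min}=-\frac{t^2}{2\beta_L}-\frac{f^2}c-\frac{c\,(t-t_B)_+^2}{12\beta_L\beta_B}.
\end{gathered}\tag{18}
$$

For $\nu<\varepsilon$ and $h=0$ this is the whole diagram. By (17), a minimizer $A^{(3)}$ with $r_3>0$ requires $\nu+\varepsilon>|\delta|$, that is, $\nu>0$. So for $\nu<\varepsilon$ and $\nu\le0$ it is the whole diagram in any field. For $0<\nu<\varepsilon$ and $h>0$, Eq. (18) must be compared with the minimum of $E_3$, as prescribed by (14).

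We now take $\nu>\varepsilon$, the case observed in Ref. [3], and exclude the fully isotropic point $g=h=0$. At a minimum of $E_2$ with $r_1,r_2>0$,

$$
\begin{gathered}
\sigma=\frac{t-\beta_2r_3}{\beta_{245}},\qquad D=\frac{f+br_3}{\beta_{13}},\\
E_2=-\frac{t^2}{2\beta_{245}}-\frac{f^2}{2\beta_{13}}+\Big(g-\frac{bf}{\beta_{13}}-\frac{\varepsilon t}{\beta_{245}}\Big)r_3+\frac K2r_3^2,
\end{gathered}\tag{19}
$$

where

$$
K=\Lambda-\frac{b^2}{\beta_{13}}=\frac{\nu\beta_3}{\beta_{13}}+\frac{\varepsilon(\beta_2+\beta_{245})}{\beta_{245}}.
$$

If $\varepsilon\le0$, then $\nu+\varepsilon\le\delta$. The second equation in (16) then excludes $r_3>0$ at an absolute minimum, and we set $t_X=\infty$. If $\varepsilon>0$, then $K>0$ and $E_2$ is strictly convex. The ABM state begins at $t_A$ and becomes axi-planar at $t_X$, where

$$
t_A=\frac{\beta_{245}f}{\beta_{13}},\qquad t_X=\frac{\beta_{245}}{\varepsilon}\Big(g-\frac{bf}{\beta_{13}}\Big),\qquad r_3=\frac{\varepsilon(t-t_X)_+}{\beta_{245}K}. \tag{20}
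$$

One has $t_A\le t_L$ and $t_A\le t_X$. Beyond $t_X$, Eq. (16) gives $2\varepsilon r_2=g-f+(\nu+\varepsilon)r_3+\delta D>0$, so the solution remains admissible. For $f=g$ and $h=0$, the values $t_A,t_B,t_X$ reproduce $\tau_A,\tau_B,\tau_{AP}$ of Ref. [5].

The energy of this chiral branch does not depend on the field:

$$
E_C=-\frac{t^2}{2\beta_{245}}-\frac{f^2}{2\beta_{13}}-\frac{\varepsilon^2(t-t_X)_+^2}{2\beta_{245}^2K}. \tag{21}
$$

For $t\le t_A$ the equilibrium state is normal or polar. For $t_A<t\le t_B$ it is chiral. Indeed, the real minimizer then has $r_3=0$, and $E_2=E_B-\delta r_1r_2$ on that plane. For $t\ge t_L$ the planar energy exceeds (21) by

$$
\Gamma(t)=\frac{\delta t^2}{4\beta_L\beta_{245}}-\frac{\delta f^2}{2c\beta_{13}}+\frac{\varepsilon^2(t-t_X)_+^2}{2\beta_{245}^2K}\ge0. \tag{22}
$$

Comparison with (18) shows that BW is the unique equilibrium phase exactly when $t>t_L$ and

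$$
h<h_*(t)=\frac{ct}{2\beta_L}-g-\sqrt{\frac{3c\beta_B}{\beta_L}\,\Gamma(t)}. \tag{23}
$$

For $f=g=0$ and $\varepsilon\le0$ this reduces to the known field dependence of the bulk A–B transition [16].

There is no re-entrance on cooling. To see this, consider $\Delta(t)=E_B^{\min}-E_C$ for $t\ge t_B$. It is continuously differentiable, and $\Delta(t_B)>0$. Its second derivative is $1/\beta_{245}-1/\beta_B$ before $t_X$ and $1/\beta_X-1/\beta_B$ after it, where

$$
\frac1{\beta_X}=\frac1{\beta_{245}}+\frac{\varepsilon^2}{\beta_{245}^2K}.
$$

If $\varepsilon>0$, then $\beta_B<\beta_X<\beta_{245}$. The first inequality can be read off at $f=g=h=0$, where the two energies are $-t^2/2\beta_B$ and $-t^2/2\beta_X$. There the chiral point has

$$
\partial F/\partial s=\delta D/2-br_3=-cbr_3/2\beta_{13}<0 .
$$

It does not minimize (15), so the real state must be lower.

Thus, whenever $\beta_B<\beta_{245}$, the function $\Delta$ is strictly concave and tends to $-\infty$. It has exactly one zero $t_*$. Since $\Delta'(t_*)<0$, the transition there is of first order.

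If $\beta_B\ge\beta_{245}$, then $\varepsilon\le0$ and $\Delta$ is convex. Also $\Delta'(t_B)=t_B(1/\beta_{245}-1/\beta_L)>0$. In this case the BW phase never appears.

## 5. Axi-planar phase

Let $\nu>\varepsilon>0$ and $g>0$. The axi-planar phase is the equilibrium phase on the interval $t_X<t<t_*$. We now determine when this interval is nonempty, beginning with $h=0$.

At $t=t_X$ the ABM point $(r_1,r_2,0)$ is stationary for $E_2$ in all three variables. At this point $E_0$ exceeds $E_2$ by $\delta r_1r_2$ and has gradient $(\delta r_2,\delta r_1,-2br_2)$. The inverse Hessian of $E_0$ has elements $(\delta_{ij}-\vartheta)/c$, where $\vartheta=\beta_{12}/3\beta_B$ lies between $0$ and $1/3$.

Put $x=\delta r_1/r_2$. The unconstrained minimum of $E_0$ has third coordinate

$$
r_2\,[2b+\vartheta(x+\delta-2b)]/c>0 .
$$

It is therefore the BW state, and $t_X>t_B$ in zero field. Completing the square gives

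$$
\frac{2c\,\Delta(t_X)}{r_2^2}=G(x)=2cx-x^2-\delta^2-4b^2+\vartheta(x+\delta-2b)^2. \tag{24}
$$

Equation (16) gives $x=\nu+\varepsilon-(g-f)/r_2$. Hence $\delta\le x\le\nu+\varepsilon$, and the upper end is reached exactly for a uniaxial stretch. On this interval $G'(x)\ge4b(1-\vartheta)>0$. A uniaxial stretch is thus the most favorable anisotropy. For it,

$$
\tfrac14G(\nu+\varepsilon)=(b+\nu)(b+\varepsilon)+\vartheta(b-\nu)^2-2b^2 .
$$

Combining this with Section 4 gives the following criterion.

*In zero field the axi-planar phase is an equilibrium phase of a stretched aerogel, on some interval of temperatures, if and only if $\nu>\varepsilon>0$ and*

$$
\beta_{13}(\beta_{45}-\beta_1)+\frac{\beta_{12}(3\beta_1+\beta_3)^2}{3\beta_{12}+\beta_{345}}>2\beta_1^2. \tag{25}
$$

*If these conditions fail, no anisotropy tensor produces such an interval in zero field.*

The condition $\nu>\varepsilon>0$ of Ref. [5] is therefore not sufficient for equilibrium. Since $\varepsilon<\nu$ and $\vartheta<1/3$, inequality (25) implies

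$$
\nu>\frac{\sqrt3-1}{2}\,|\beta_1| .
$$

This is impossible if all $\beta_i$ are within 8% of weak coupling. For such coefficients the first order transition to BW always comes before $t_X$, however close $\varepsilon$ is to $\nu$.

The criterion can be met with 10% deviations. For $\beta=\beta_0(-0.45,1.1,1.1,1.1,-0.91)$ the first term of (25) alone is $0.416\beta_0^2$, while the right side is $0.405\beta_0^2$.

A field raises the BW energy and leaves (21) unchanged. By (23), for any $\nu>\varepsilon>0$ the axi-planar interval is nonempty exactly when $h>h_c=h_*(t_X)$. For a stretched aerogel,

$$
h_c=\frac{3|\kappa|}2\left\{\frac{c\beta_{245}\nu}{2\beta_L\beta_{13}\varepsilon}-1-\left[\frac{3c\beta_B\delta}{\beta_L}\Big(\frac{\beta_{245}\nu^2}{4\beta_L\beta_{13}^2\varepsilon^2}-\frac1{2c\beta_{13}}\Big)\right]^{1/2}\right\}. \tag{26}
$$

Inequality (25) is equivalent to $h_c<0$. When $h_c>0$, the critical field is proportional to $|\kappa|^{1/2}$. For example, $\beta=\beta_0(-0.45,1.1,1.1,1.1,-1)$ gives $h_c\approx0.1|\kappa|$. At $h=h_c$ the continuous ABM–axi-planar line ends on the first order boundary of the BW phase.

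## 6. Discussion

The equilibrium sequences on cooling from the normal liquid are collected below. A single arrow denotes a continuous transition and a double arrow a first order one.

| Conditions | Sequence |
|---|---|
| $\nu<\varepsilon$, with $h=0$ or $\nu\le0$ | polar → planar → BW |
| $\nu>\varepsilon$, $\beta_B\ge\beta_{245}$ | polar → ABM |
| $\nu>\varepsilon$, $\beta_B<\beta_{245}$, with $\varepsilon\le0$ or $h\le h_c$ | polar → ABM ⇒ BW |
| $\nu>\varepsilon>0$, $h>h_c$ | polar → ABM → axi-planar ⇒ BW |

The polar interval disappears for $f=0$, and the planar interval for $g+h=f$. In the remaining range, $0<\nu<\varepsilon$ with $h>0$, the equilibrium state is given directly by (14).

The individual order parameters were known before. The new results are that they exhaust the absolute minima for every anisotropy and field, the general boundary (23), and the criteria (25) and (26). The last two suggest looking for the axi-planar phase in a magnetic field, where the BW phase no longer hides it. Whether it exists there still depends on the sign of $\beta_{45}$ in the aerogel.

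The results concern absolute minima of (1); metastable states are not classified. As in Ref. [5], they apply to the liquid only at temperatures where the quartic expansion is adequate. The dipole energy, random anisotropy, the anisotropy of the quartic terms [8] and the Zeeman term linear in the field [9] are omitted. Within these limits, an equilibrium phase outside the families (12) and (13) would mean that the coefficients violate (i)–(iii).
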